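\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bxi}{\bm{\xi}}

\title{\bfseries Product formulas for two-dimensional Laplace-Beltrami operators: one convolution for all angular frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sousa, Guerra and Yakubovich proved a product formula for the eigenfunctions of a cone-like metric $dx^2+A(x)^2d\theta^2$, with $A$ increasing and log-concave. Its measure depends on the angular frequency. For unbounded $A$ in their class, we show that this dependence can be removed by rescaling each frequency if and only if $\int_0^\infty dx/A(x)<\infty$, and we find the optimal exponential rate of the rescaling. We also extend their formula to metrics which satisfy neither their log-concavity nor their integrability hypothesis.

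For Dirichlet eigenfunctions we obtain a single convolution which has an identity element. It exists on every sufficiently small disc about the pole of any smooth surface of revolution, on all Euclidean and hyperbolic discs, and on exactly those spherical caps which fit in a hemisphere.

\medskip\noindent\textbf{Keywords:} Laplace-Beltrami operator, product formula, generalized convolution, hypergroup property, Harnack inequality, wave equation.
\end{abstract}

\section{Introduction}

A product formula for the eigenfunctions $\omega_j$ of an elliptic operator on a space $M$ is an identity
\begin{equation}\label{eq:pf}
\omega_j(\bxi_1)\,\omega_j(\bxi_2)=\int_M\omega_j\,d\nu_{\bxi_1,\bxi_2}
\end{equation}
in which the probability measure $\nu_{\bxi_1,\bxi_2}$ is the same for all $j$. It defines a convolution $\delta_{\bxi_1}\star\delta_{\bxi_2}=\nu_{\bxi_1,\bxi_2}$ which the eigenfunction expansion turns into multiplication. On the half-line, such formulas hold under monotonicity conditions due to Chébli \cite{chebli} and Zeuner \cite{zeuner}; see \cite{bh}, and \cite{sgy1} for degenerate operators. In two dimensions the familiar examples are products or come from special functions, such as the disc polynomials \cite{at}. For reflected Brownian motion on smooth domains there is a nonexistence theorem \cite{sgy3}.

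The closest earlier work is that of Sousa, Guerra and Yakubovich \cite{sgy}. They consider $M=\R_0^+\times\mathbb T$ with the metric $dx^2+A(x)^2d\theta^2$, whose Laplace-Beltrami operator is
\[
\Delta=\partial_x^2+\frac{A'(x)}{A(x)}\partial_x+\frac1{A(x)^2}\partial_\theta^2 ,
\]
under the hypothesis
\begin{equation}\label{eq:H0}
\frac{A'}A\ \text{ is nonnegative and nonincreasing},\qquad \int_0^1\frac{dx}{A(x)}<\infty .
\end{equation}
Their main result \cite[Proposition 3.1]{sgy} is a positive product formula for the Neumann eigenfunctions $w_{k,\lambda}(x,\theta)=e^{ik\theta}v_{|k|,\lambda}(x)$. Its measure is independent of the eigenvalue $\lambda$ but depends on $k$. It therefore produces a family of convolutions, which they study under the further assumption $A(\infty)=\infty$.

The purpose of this paper is to pass from such a family to a single convolution. Put $L=\int_0^\infty dx/A(x)$, so that $L<\infty$ means that the surface is transient. Our main result (Theorem \ref{thm:main}) reads as follows: \emph{under \eqref{eq:H0} and $A(\infty)=\infty$, there are constants $c_k>0$ for which all the functions $c_kw_{k,\lambda}$ satisfy \eqref{eq:pf} if and only if $L<\infty$.} In that case $c_k=\eps e^{-|k|L'}$ $(k\neq0)$ is possible for every $L'>L$ and for no $L'<L$. The choice $c_k\equiv1$ is never possible.

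The proof rests on a Harnack inequality which compares the measures belonging to different frequencies. We obtain it by writing these measures as integrals over zigzag paths and then moving the corners of the paths. Path expansions of this type go back to Feynman's checkerboard and to Kac's treatment of the telegraph equation \cite{fh,kac}. A discrete analogue for linearization coefficients is due to de Médicis and Stanton \cite{ms}.

On the way we weaken the hypotheses of the frequency-dependent formula (Theorem \ref{thm:fixed}). The integrability condition in \eqref{eq:H0} is dropped, and monotonicity of $A'/A$ is relaxed to a two-sided bound; for instance, $1\le xA'/A\le2$ is enough. Already for $k=0$ this covers operators which violate Zeuner's condition, the most general one that we have found in the literature.

The convolution of Theorem \ref{thm:main} has no identity element. This defect disappears on discs with an absorbing boundary. There we prove \eqref{eq:pf} for the Dirichlet eigenfunctions divided by the ground state and normalized at a boundary point (Theorem \ref{thm:disc}); in the terminology of \cite{bakryhuet}, they have the hypergroup property. For small discs nothing is required of the metric beyond smoothness and rotational symmetry. In constant curvature we find the exact range of radii. Consequently Brownian motion conditioned to stay in such a disc is a Lévy-like process in the sense of \cite{sgy3}. The method is to convert the ultrahyperbolic equation for a product of eigenfunctions into a wave equation in two space dimensions. The substitution is in the spirit of Bateman's, which Koornwinder \cite{koornwinder} used for Jacobi polynomials.

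Some questions are left open. The hypothesis of Theorem \ref{thm:fixed} is only shown to be sufficient, Theorem \ref{thm:main} does not treat $L'=L$, and we do not determine the admissible radii of discs of variable curvature.

Section \ref{sec:eig} introduces the eigenfunctions. Section \ref{sec:fixed} deals with one frequency at a time, and Section \ref{sec:main} with all frequencies together. Discs are studied in Section \ref{sec:disc}, and Section \ref{sec:ex} contains examples. The Appendix states the two classical results on which we rely.

\paragraph{Notation.} We write $\R^+=(0,\infty)$, $\R_0^+=[0,\infty)$ and $\bxi=(x,\theta)$. We take $\mathbb T=\R/2\pi\mathbb Z$; the convention $\R/\mathbb Z$ of \cite{sgy} amounts to multiplying $A$ by a constant. The function $A\in\mathrm C^1(\R^+)$ is positive, and $\phi=A'/A$.

\section{The eigenfunctions of the Laplace-Beltrami operator}\label{sec:eig}

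Let $A$ be nondecreasing. For $\kappa\ge0$ and $\lambda\in\mathbb C$, separation of variables leads to the equation
\begin{equation}\label{eq:ode}
v''+\phi v'-\frac{\kappa^2}{A^2}\,v=-\lambda v .
\end{equation}
For $\lambda=0$ it has the positive nondecreasing solution
\[
\zeta_\kappa(x)=\cosh\Bigl(\kappa\int_0^x\frac{dt}{A(t)}\Bigr)\ \text{ if }\int_0^1\frac{dt}{A(t)}<\infty,
\qquad
\zeta_\kappa(x)=\exp\Bigl(\kappa\int_1^x\frac{dt}{A(t)}\Bigr)\ \text{ otherwise.}
\]
Put $B_\kappa=A\zeta_\kappa^2$, and let $\widetilde v_{\kappa,\lambda}\in\mathrm C(\R_0^+)$ solve
\begin{equation}\label{eq:volterra}
\widetilde v(x)=1-\lambda\int_0^x\!\!\int_0^y\frac{B_\kappa(t)}{B_\kappa(y)}\,\widetilde v(t)\,dt\,dy .
\end{equation}
Then $v_{\kappa,\lambda}=\zeta_\kappa\widetilde v_{\kappa,\lambda}$ solves \eqref{eq:ode}, and $w_{k,\lambda}(x,\theta)=e^{ik\theta}v_{|k|,\lambda}(x)$ satisfies $-\Delta w=\lambda w$. Under \eqref{eq:H0} these are the eigenfunctions of \cite{sgy}.

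To stay away from the singular endpoint we also use, for $a>0$, the solution $v^a_{\kappa,\lambda}$ of \eqref{eq:ode} on $[a,\infty)$ with $v(a)=1$ and $v'(a)=0$. We set $\zeta^a_\kappa(x)=v^a_{\kappa,0}(x)=\cosh(\kappa\int_a^x dt/A(t))$, and extend both functions by $1$ to $[0,a]$.

\begin{lemma}\label{lem:eig}
\textbf{(a)} The function $\widetilde v_{\kappa,\lambda}(x)$ is well defined and entire in $\lambda$. As $a\downarrow0$, $v^a_{\kappa,\lambda}/\zeta^a_\kappa\to\widetilde v_{\kappa,\lambda}$ locally uniformly on $\R_0^+$.

\textbf{(b)} If $A(\infty)=\infty$ and $\lambda>0$, then $v_{\kappa,\lambda}$ is bounded.
\end{lemma}

\begin{proof}
(a) The quotient solves \eqref{eq:volterra} with the kernel $\mathbf 1_{\{t>a\}}A(t)\zeta^a_\kappa(t)^2/(A(y)\zeta^a_\kappa(y)^2)$. For $0<t<y$ these kernels lie in $[0,1]$ and converge to $B_\kappa(t)/B_\kappa(y)$. The $n$-th term of the Neumann series is therefore bounded by $|\lambda|^nx^{2n}/(2n)!$, and it converges locally uniformly by dominated convergence.

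(b) For large $x$ the function $Q=\lambda-\kappa^2/A^2$ is positive and nondecreasing. There
$(v^2+v'^2/Q)'=-(2\phi/Q+Q'/Q^2)\,v'^2\le0$.
\end{proof}

\section{Product formulas for a fixed frequency}\label{sec:fixed}

In this section we assume that
\begin{equation}\label{eq:H}
\text{for some positive $h\in\mathrm C^1(\R^+)$, \ $Ah'$ and $Ah$ are nondecreasing and $Ah^3$ is nonincreasing.}
\end{equation}
If $\phi$ is nonnegative and nonincreasing, this holds with $h=1/A$. In general, put $\beta=-h'/h$. The last two conditions say that $\beta\le\phi\le3\beta$. Hence
\begin{equation}\label{eq:beta}
0\le\beta\le\phi,\qquad|\phi-2\beta|\le\beta,\qquad\beta=\frac{-Ah'}{Ah}\ \text{ is nonincreasing}.
\end{equation}
In particular $A$ is nondecreasing.

We use the integral identity behind the hyperbolic maximum principle \cite{weinberger,chebli}, after conjugating by $h$ in only one of the two variables.

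\begin{lemma}\label{lem:gamma}
Assume \eqref{eq:H}. For $0\le\kappa'\le\kappa$ and $0<a<y\le x$ there is a finite positive measure $\gamma^{a,\kappa',\kappa}_{x,y}$ on $[x-y+a,x+y-a]$ such that
\[
v^a_{\kappa',\lambda}(x)\,v^a_{\kappa,\lambda}(y)=\int v^a_{\kappa',\lambda}\,d\gamma^{a,\kappa',\kappa}_{x,y}\qquad(\lambda\in\mathbb C).
\]
Moreover $\gamma^{a,\kappa,\kappa}_{x,y}\le\gamma^{a,0,\kappa}_{x,y}$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the triangle $a\le t\le y$, $z_-(t)\le z\le z_+(t)$, where $z_\pm(t)=x\pm(y-t)$. On it we have $z\ge t$. Put
\[
U(z,t)=\frac{v^a_{\kappa',\lambda}(z)\,v^a_{\kappa,\lambda}(t)}{h(z)},\qquad W(z,t)=A(t)A(z)h(z)^2 .
\]
The function $WU_z$ is continuous and of bounded variation in $z$. By \eqref{eq:ode}, $\partial_t(WU_t)-\partial_z(WU_z)=U\Lambda$, where
\[
\Lambda=A(t)h(z)\,d(Ah')(z)\,dt+W\Bigl(\frac{\kappa^2}{A(t)^2}-\frac{\kappa'^2}{A(z)^2}\Bigr)dz\,dt
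\]
is a positive measure on $\mathcal D$. Integrate over $\mathcal D$, use $U_t(z,a)=0$, and integrate by parts along the two slanted sides. This gives
\[
2(WU)(x,y)=\sum_\pm\Bigl[(WU)(z_\pm(a),a)+\int_a^yU(z_\pm(t),t)\,\frac d{dt}W(z_\pm(t),t)\,dt\Bigr]+\int_{\mathcal D}U\,d\Lambda .
\]
By \eqref{eq:beta},
\[
\frac d{dt}\log W(z_\pm(t),t)=\phi(t)\mp(\phi-2\beta)(z_\pm(t))\ge\beta(t)-\beta(z_\pm(t))\ge0 .
\]
The same identity holds with any point of $\mathcal D$ as apex. Thus $U=U_0+SU$, where $U_0$ is a positive combination of two values of $v^a_{\kappa',\lambda}$, and $S$ is a positive kernel satisfying $|SU(z,t)|\le C\int_a^t\sup|U(\cdot,s)|\,ds$ on $\mathcal D$. Neither $S$ nor the coefficients in $U_0$ depend on $\lambda$. The convergent series $U=\sum_nS^nU_0$ defines the measure. Decreasing $\kappa'$ increases $\Lambda$ and changes no other coefficient, which proves the last assertion.
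\end{proof}

\begin{theorem}\label{thm:fixed}
Assume \eqref{eq:H}. For every $\kappa\ge0$ and $x,y\ge0$ there is a probability measure $\pi^{[\kappa]}_{x,y}$ on $[|x-y|,x+y]$ such that
\[
\widetilde v_{\kappa,\lambda}(x)\,\widetilde v_{\kappa,\lambda}(y)=\int\widetilde v_{\kappa,\lambda}\,d\pi^{[\kappa]}_{x,y}\qquad(\lambda\in\mathbb C).
\]
Hence, for fixed $k$, the functions $w_{k,\lambda}/\zeta_{|k|}$ satisfy \eqref{eq:pf} with the measure $\pi^{[|k|]}_{x_1,x_2}\otimes\delta_{\theta_1+\theta_2}$.
\end{theorem}

\begin{proof}
We may suppose $0<y\le x$. The measures $\zeta^a_\kappa(z)\,\gamma^{a,\kappa,\kappa}_{x,y}(dz)/(\zeta^a_\kappa(x)\zeta^a_\kappa(y))$ give a product formula for $v^a_{\kappa,\lambda}/\zeta^a_\kappa$. Taking $\lambda=0$ shows that they have mass one. By Lemma \ref{lem:eig}(a), any weak limit point as $a\downarrow0$ has the stated property.
\end{proof}

When $1/A$ is integrable near $0$, we put
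\[
\gamma^{[\kappa]}_{x,y}(dz)=\frac{\zeta_\kappa(x)\zeta_\kappa(y)}{\zeta_\kappa(z)}\,\pi^{[\kappa]}_{x,y}(dz),
\qquad\text{so that}\qquad
v_{\kappa,\lambda}(x)\,v_{\kappa,\lambda}(y)=\int v_{\kappa,\lambda}\,d\gamma^{[\kappa]}_{x,y}.
\]
Note that $\gamma^{[0]}_{x,y}=\pi^{[0]}_{x,y}$.

\begin{corollary}\label{cor:sym}
Assume \eqref{eq:H0}. Then $\gamma^{[\kappa]}_{x,y}$ is weakly continuous in $(x,y)$, and for $0<y\le x$ it is the weak limit of $\gamma^{a,\kappa,\kappa}_{x,y}$ as $a\downarrow0$. The measure
$m_\kappa=A(x)A(y)\,\gamma^{[\kappa]}_{x,y}(dz)\,dx\,dy$
is invariant under permutations of $(x,y,z)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:A1}, the product formula determines $\pi^{[\kappa]}_{x,y}$. The first two assertions follow by weak compactness, since $\zeta^a_\kappa\to\zeta_\kappa$ locally uniformly. For test functions $f_1,f_2,f_3$ as in that proposition,
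\[
\int(f_1\zeta_\kappa)(x)\,(f_2\zeta_\kappa)(y)\,(f_3\zeta_\kappa)(z)\,dm_\kappa=\int\widehat f_1\widehat f_2\widehat f_3\,d\bm\rho ,
\]
and the right-hand side is symmetric.
\end{proof}

\section{A single convolution for all frequencies}\label{sec:main}

Throughout this section we assume \eqref{eq:H0} and $A(\infty)=\infty$. In particular $\phi>0$. Recall that $L=\int_0^\infty dx/A(x)$.

Fix $0<a<y\le x$. A \emph{path} is a continuous piecewise linear function $X$ on $[a,y]$ with slopes $\pm1$ and $X(y)=x$. It satisfies $X(t)\ge t$. A path is described by its slope at $y$ and its corner times $a<t_1<\dots<t_n<y$. We denote by $dX$ Lebesgue measure in the corner times, summed over $n\ge0$ and over the two slopes.

Fix also a bounded Borel function $g\ge0$ which vanishes on $[0,y/2]$. For a Borel function $\eta\ge0$, bounded on $[a,y]$, define
\[
Z[\eta]=\int g(X(a))\prod_{j=1}^nr_\pm(X(t_j),t_j)\,dX,\qquad r_\pm(z,t)=\frac{\phi(t)\pm\phi(z)}2+\eta(t).
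\]
Here the weight $r_+$ is used at local minima of $X$ and $r_-$ at local maxima. All weights are nonnegative, so $Z$ is monotone in $\eta$.

\begin{lemma}\label{lem:path}
Let $\chi_\kappa=(\zeta^a_\kappa)'/\zeta^a_\kappa$, so that $0\le\chi_\kappa\le\kappa/A$. Then
\[
\int\frac{g}{\sqrt A}\,d\gamma^{a,0,\kappa}_{x,y}=\frac12\sqrt{\frac{A(a)}{A(x)A(y)}}\;Z[\chi_\kappa].
\]
\end{lemma}

\begin{proof}
Let $\mu^2=-\lambda\ne0$. Put $F_1=\sqrt A\,v^a_{0,\lambda}$, $F_2=\sqrt A\,v^a_{\kappa,\lambda}$, $p_1=\phi/2$, $p_2=\phi/2+\chi_\kappa$ and $G_i=(F_i'-p_iF_i)/\mu$. Equation \eqref{eq:ode} becomes
\[
F_i'=p_iF_i+\mu G_i,\qquad G_i'=-p_iG_i+\mu F_i,\qquad G_i(a)=0 .
\]
Hence the functions $U_\pm(z,t)=F_1(z)F_2(t)\pm G_1(z)G_2(t)$ satisfy
\[
(\partial_t\mp\partial_z)U_\pm=\bigl(p_2(t)\mp p_1(z)\bigr)U_\mp,\qquad U_\pm(z,a)=\sqrt{A(a)}\,F_1(z).
\]
Integrating along characteristics and iterating, we get
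\[
F_1(x)F_2(y)=\tfrac12(U_++U_-)(x,y)=\tfrac12\sqrt{A(a)}\int F_1(X(a))\prod_jr_\pm(X(t_j),t_j)\,dX
\]
with $\eta=\chi_\kappa$. The series converges because the weights are bounded. This is a second representation of the product in Lemma \ref{lem:gamma}, and by Proposition \ref{prop:A1} the two measures coincide.
\end{proof}

The next estimate is the heart of the proof. Its constant does not depend on $a$, $x$, $y$ or $g$.

\begin{lemma}\label{lem:key}
Let $\eta\ge0$ be nonincreasing on $\R^+$. For $\sigma\ge0$ put $\Phi=\phi+2\sigma\eta$ and $m=\sup\eta/\Phi$. Then
\[
\frac d{d\sigma}Z[\sigma\eta]\le32\Bigl(m+\int_0^\infty\bigl(1+t\phi(t)\bigr)\eta(t)\,dt\Bigr)Z[\sigma\eta].
\]
\end{lemma}

\begin{proof}
Write $Z=Z[\sigma\eta]$. The weights are $r_\pm(z,t)=\frac12(\Phi(t)\pm\phi(z))\le\Phi(t)$, and $\Phi$ is nonincreasing. The derivative is an integral over paths with one marked corner, say at time $t$, whose weight is replaced by $\eta(t)$. Let $s<t<u$ be the neighbouring corner times, with $s=a$ or $u=y$ if there is no such corner.

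For $t'\in[s,t)$, \emph{sliding to $t'$} means interchanging the two straight pieces of $X$ over $[t',t]$ and $[t,u]$. The path does not change outside $(t',u)$, so $X(a)$ is preserved. The effects on the corners are as follows.
\begin{itemize}
\item If $t'>s$, the corner at $t$ moves to $t'$. If $t'=s$ it disappears, and so does the corner at $s$ when $s>a$.
\item A corner appears at $u'=u-t+t'$. If $u<y$, it replaces the corner at $u$, has the same type, and has at least the same weight. Indeed, a minimum moves towards smaller $t$ and smaller $z$, and a maximum towards smaller $t$ and larger $z$.
\end{itemize}
All the changes of corner times below have Jacobian $\pm1$.

\smallskip
\emph{Case 1: $u<y$.} Put $\rho=\phi(x/4)$. A path with $X(a)>y/2$ satisfies $X\ge\frac12(x+X(a)-y)\ge x/4$. Therefore $r_\pm(X(\tau),\tau)\ge\Phi(\tau)/4$ whenever $\Phi(\tau)\ge2\rho$.

Fix $t$, and let $G=\{\tau\in(a,t):\Phi(\tau)\ge2\rho\}$. If $\int_G\Phi\le1$, put $t_0=a$. Otherwise choose $t_0>a$ with $\int_{G\cap(t_0,t)}\Phi=1$. In both cases $\int_{t_0}^t\Phi\le1+2\rho t$. We estimate the integral over the paths marked at $t$, leaving out the factor $\eta(t)$.
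\begin{itemize}
\item If $s>t_0$, slide to $s$. The new path and $s$ determine the old path, because $u'$ is the first corner after $s$. The old weight is at most $\Phi(s)$ times the new one. These paths contribute at most $(1+2\rho t)Z$.
\item If $s\le t_0$ and $t_0>a$, slide to $t'\in G\cap(t_0,t)$. The new path determines $t'$, which is its first corner after $t_0$, and hence the old path. The new weight is at least $\Phi(t')/4$ times the old one. Integrating in $t'$, we see that these paths contribute at most $4Z$.
\item If $s=t_0=a$, slide to $a$. This is injective and does not decrease the weight, so these paths contribute at most $Z$.
\end{itemize}
For a given $t$ only one of the last two possibilities occurs. Moreover,
\[
\int_0^x\rho\,t\,\eta(t)\,dt=16\int_0^{x/4}\rho\,t\,\eta(4t)\,dt\le16\int_0^\infty t\phi(t)\eta(t)\,dt .
\]
So Case 1 contributes at most $\bigl(5\int\eta+32\int t\phi\eta\bigr)Z$.

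\smallskip
\emph{Case 2: $u=y$.} Suppose first that the marked corner is a minimum, or that $\Phi(t)\ge2\phi(x)$. A last corner which is a maximum has $X(t)\ge x$. So in either situation the unmarked weight of the corner is at least $\Phi(t)/4$, and these paths contribute at most $4mZ$.

There remain the paths whose marked corner is a maximum with $\Phi(t)<2\phi(x)$. For them $\eta(t)\le2m\phi(x)$. Sliding now creates an additional minimum at the point $(z',u')$, where $z'=x-y+u'\in[u',x]$. Its weight $\varrho$ satisfies
\begin{equation}\label{eq:varrho}
\varrho\ge\phi(z')\ge\phi(x).
\end{equation}
Let $b=\int_s^tr_-(X(\tau),\tau)\,d\tau$, computed on the old path.
\begin{itemize}
\item If $b\ge\frac14$, then $\eta(t)\le8m\int_s^t\phi(x)\,r_-(X(t'),t')\,dt'$. Slide to $t'\in(s,t)$. The last two corners of the new path determine $t'$ and $t$. By \eqref{eq:varrho} the contribution is at most $8mZ$.
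\item If $s=a$, slide to $a$. By \eqref{eq:varrho} the contribution is at most $2mZ$.
\item If $b<\frac14$ and $s>a$, slide to $s$. Fix the new path, and with it $u'$ and $\varrho$. Its preimages are parametrized by $s$, with $t=s+y-u'$, and the ratio of the old weight to the new one is at most $\Phi(s)\eta(t)/\varrho$.

The values of $s$ with $\Phi(s)\le2\varrho$ contribute at most $2\int\eta$ to the integral of this ratio. The others lie in the interval $G'=\{\Phi>2\varrho\}$, which is contained in $(0,t)$ because $\Phi(t)<2\phi(x)\le2\varrho$. On $[s,t]$ the old path satisfies $X\ge X(s)\ge z'$, so $\phi(X)\le\varrho$, and $r_-\ge\Phi/4$ on $G'\cap(s,t)$. Thus $b<\frac14$ forces $\int_{G'\cap(s,\infty)}\Phi<1$. The integral of $\Phi$ over the set of these $s$ is therefore at most $1$, while $\eta(t)/\varrho\le2m$. The total contribution is at most $(2\int\eta+2m)Z$.
\end{itemize}
Adding everything, the derivative is at most $\bigl(7\int\eta+32\int t\phi\eta+16m\bigr)Z$.
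\end{proof}

\begin{proposition}[Harnack inequality]\label{prop:harnack}
If $L<L'<\infty$, there is a constant $C$ such that
\[
\gamma^{[\kappa]}_{x,y}\le Ce^{\kappa L'}\,\pi^{[0]}_{x,y}\qquad\text{for all }\kappa\ge1\text{ and }x,y\ge0 .
\]
\end{proposition}

\begin{proof}
From $1/A(t)=\int_t^\infty\phi/A$ we obtain $1/A\le L\phi$ and $\int_0^\infty t\phi(t)/A(t)\,dt=L$. Let $\eps=(L'-L)/3$. For $0<\delta<T$ define $\eta=1/A(T)$ on $[\delta,T]$ and $\eta=1/A$ elsewhere. This function is nonincreasing and at most $1/A$. By dominated convergence we can fix $\delta$ and $T$ so that $32\int(1+t\phi)\eta\le\eps$. In Lemma \ref{lem:key} we have $m\le L/(1+2\sigma L)$. Integration in $\sigma$ gives
\begin{equation}\label{eq:tails}
Z[\kappa\eta]\le(1+2\kappa L)^{16}e^{\eps\kappa}Z[0].
\end{equation}

Next we compare $Z[\kappa/A]$ with $Z[\kappa\eta]$. Their weights differ only on $[\delta,T]$. Divide this interval into $N$ intervals $J$ with $\sum_J|J|\sup_J(1/A)\le L+\eps$. On $J$, the weights of $Z[\kappa/A]$ are at most $\overline r=\phi(\delta)+\kappa\sup_J(1/A)$, and those of $Z[\kappa\eta]$ are at least $\underline r=\kappa/A(T)$. For $\kappa\ge1$ we have $1\le\overline r/\underline r\le C_1$, with $C_1$ independent of $\kappa$.

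Fix the path outside $[\delta,T]$, and fix its position and slope at the endpoints of each $J\cap[a,y]$. On such an interval, either the path is straight, or the total times $p,q>0$ which it spends with the initial slope and with the opposite slope are prescribed, and $p+q\le|J|$. The volumes of the corresponding sets of corner times, relative to $dp$, are products of volumes of simplices:
\[
\frac{(pq)^n}{n!^2}\ \ \text{(different end slopes, $2n+1$ corners)},\qquad
\frac{p\,(pq)^n}{n!\,(n+1)!}\ \ \text{(equal end slopes, $2n+2$ corners)}.
\]
Now $\sum_n(\overline r^{\,2}pq)^n/n!^2\le e^{2\overline r\sqrt{pq}}\le e^{\overline r|J|}$. So the factor which $J$ contributes to $Z[\kappa/A]$ is at most $\overline re^{\overline r|J|}$, respectively $\overline r^{\,2}pe^{\overline r|J|}$. Keeping only $n=0$, the factor which it contributes to $Z[\kappa\eta]$ is at least $\underline r$, respectively $\underline r^2p$. Therefore
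\begin{equation}\label{eq:middle}
Z[\kappa/A]\le C_1^{2N}e^{T\phi(\delta)+\kappa(L+\eps)}Z[\kappa\eta].
\end{equation}

By \eqref{eq:tails}, \eqref{eq:middle} and Lemmas \ref{lem:gamma} and \ref{lem:path},
\[
\gamma^{a,\kappa,\kappa}_{x,y}\le\gamma^{a,0,\kappa}_{x,y}\le Ce^{\kappa L'}\gamma^{a,0,0}_{x,y}\qquad\text{on }(y/2,\infty),
\]
where $C$ depends only on $A$ and $L'$. Letting $a\downarrow0$, we get $m_\kappa\le Ce^{\kappa L'}m_0$ on the set $\{0<y\le x,\ z>y/2\}$. The images of this set under permutations cover $(\R^+)^3$. By Corollary \ref{cor:sym} both measures are symmetric, and in particular they do not charge the coordinate planes. So the inequality holds everywhere. This proves the assertion for almost all $(x,y)$, and weak continuity extends it to all $(x,y)$.
\end{proof}

\begin{definition}
A sequence $(c_k)_{k\in\mathbb Z}$ of positive numbers with $c_0=1$ is \emph{admissible} if there are probability measures $\nu_{\bxi_1,\bxi_2}$ on $M$ for which all the functions $\omega_{k,\lambda}=c_kw_{k,\lambda}$ ($k\in\mathbb Z$, $\lambda\ge0$) satisfy \eqref{eq:pf}.
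\end{definition}

\begin{theorem}[Product formula for all frequencies]\label{thm:main}
Assume \eqref{eq:H0} and $A(\infty)=\infty$. An admissible sequence exists if and only if $L<\infty$. More precisely:

\textbf{(a)} If $(c_k)$ is admissible, then $L<\infty$, $|\omega_{k,\lambda}|\le1$ for $\lambda\ge0$, and $c_k\le1/\cosh(kL)$.

\textbf{(b)} If $L<L'<\infty$, then $c_k=\eps e^{-|k|L'}$ $(k\ne0)$ is admissible for all small $\eps>0$. The measure $\nu_{\bxi_1,\bxi_2}$ can be taken with support in $[|x_1-x_2|,x_1+x_2]\times\mathbb T$, and then \eqref{eq:pf} holds for all $\lambda\in\mathbb C$.
\end{theorem}

\begin{proof}
(a) For $\lambda>0$ the norm $\|\omega_{k,\lambda}\|_\infty$ is finite by Lemma \ref{lem:eig}(b). Formula \eqref{eq:pf} gives $\|\omega_{k,\lambda}\|_\infty^2\le\|\omega_{k,\lambda}\|_\infty$, so $|\omega_{k,\lambda}|\le1$. Letting $\lambda\downarrow0$ we get $c_k\zeta_{|k|}(x)\le1$. Now let $x\to\infty$.

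(b) Choose $L''\in(L,L')$. By Proposition \ref{prop:harnack}, $\gamma^{[k]}_{x_1,x_2}=g_k\,\pi^{[0]}_{x_1,x_2}$ with $0\le g_k\le Ce^{kL''}$ for $k\ge1$. Take $\eps$ so small that $2C\sum_{k\ge1}c_ke^{kL''}\le1$. Then
\[
\nu_{\bxi_1,\bxi_2}(d\bxi)=\Bigl[1+2\sum_{k\ge1}c_kg_k(x)\cos k(\theta-\theta_1-\theta_2)\Bigr]\pi^{[0]}_{x_1,x_2}(dx)\,\frac{d\theta}{2\pi}
\]
is a probability measure. Integrating first in $\theta$, we find
\[
\int_Mw_{k,\lambda}\,d\nu_{\bxi_1,\bxi_2}=c_ke^{ik(\theta_1+\theta_2)}\int v_{|k|,\lambda}\,d\gamma^{[|k|]}_{x_1,x_2}=c_k\,w_{k,\lambda}(\bxi_1)\,w_{k,\lambda}(\bxi_2).
\]
Multiplication by $c_k$ gives \eqref{eq:pf}.
\end{proof}

\begin{corollary}
In case (b), the convolution $\mu_1\star\mu_2=\iint\nu_{\bxi_1,\bxi_2}\,\mu_1(d\bxi_1)\mu_2(d\bxi_2)$ makes the finite complex measures on $M$ a commutative Banach algebra. It preserves probability measures, and every functional $\mu\mapsto\int\omega_{k,\lambda}\,d\mu$ $(k\in\mathbb Z,\ \lambda\ge0)$ is multiplicative.
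\end{corollary}

\begin{proof}
By Fourier series and Proposition \ref{prop:A1}, these functionals separate compactly supported measures. Hence $\nu_{\bxi_1,\bxi_2}$ is weakly continuous, and $\star$ is commutative and associative on Dirac measures. The rest follows by integration.
\end{proof}

This algebra has no identity element. Indeed, applying the theorem with a smaller $L'$ shows that $\|\omega_{k,\lambda}\|_\infty\to0$ as $|k|\to\infty$.

\section{Product formulas and convolution semigroups on geodesic discs}\label{sec:disc}

We now let $A$ be any smooth odd function with $A'(0)=1$ and $A>0$ on $(0,R]$. Then $dx^2+A(x)^2d\theta^2$ is a smooth metric on the closed disc $D=\{x\le R\}$. Let $V(x)$ be a smooth, real, even potential; the case $V=0$ is the main one.

Let $f_j=e^{ik\theta}v(x)$ run through the separated Dirichlet eigenfunctions of $-\Delta+V$ on $D$, normalized by $v'(R)=-1$. Denote the eigenvalues by $\lambda_j$ and the ground state by $f_0$. The functions
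\[
\omega_j=f_j/f_0
\]
are continuous on $D$ and equal $1$ at the boundary point $\bm o=(R,0)$.

\begin{theorem}\label{thm:disc}
The functions $\omega_j$ satisfy \eqref{eq:pf}, with probability measures on $D$ independent of $j$, in each of the following cases:

\textbf{(a)} $A$ and $V$ are arbitrary, and $R\le R_0$ for a suitable $R_0=R_0(A,V)>0$;

\textbf{(b)} the curvature is a constant $K$, $V$ is nondecreasing on $[0,R]$, and either $K\le0$ or $R\le\pi/(2\sqrt K)$.

\noindent There are no such measures if $A(R)<\max_{[0,R]}A$. In particular, the range of radii in (b) is optimal.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a wave equation.} In case (b) put $S=A$. In case (a) put $S(x)=x$ and $K=0$. In both cases $S'^2=1-KS^2$ and $S'>0$ on $[0,R)$. The functions $F_j=\sqrt{A/S}\,f_j$ are eigenfunctions of
\[
\mathcal L=\partial_x^2+\frac{S'}S\partial_x+\frac1{S^2}\partial_\theta^2+b(x)\partial_\theta^2-c(x),
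\]
where $b=A^{-2}-S^{-2}$ and $c$ are smooth and even. In case (b), $b=0$ and $c=V$.

For $0\le x_1<x_2\le R$ write $S_i=S(x_i)$, and define $\Psi(\bxi_1,\bxi_2)=(t,z)\in\R\times\mathbb C$, with $z=re^{i\vartheta}$, by
\[
t\pm r=\int_0^{x_2\pm x_1}S(\tau)\,d\tau,\qquad\vartheta=\theta_1+\theta_2 .
\]
The addition formula for $S$ gives
\[
r=S_1S_2,\qquad\partial_{x_1}t=S_1S_2',\qquad\partial_{x_2}t=S_1'S_2,\qquad S(x_2+x_1)S(x_2-x_1)=S_2^2-S_1^2 .
\]
On functions of $(t,z)$ we therefore have
\[
\partial_{x_2}^2-\partial_{x_1}^2=(S_2^2-S_1^2)(\partial_t^2-\partial_r^2),\qquad
\frac{S_2'}{S_2}\partial_{x_2}-\frac{S_1'}{S_1}\partial_{x_1}=-\frac{S_2^2-S_1^2}r\,\partial_r,
\]
and $S_2^{-2}-S_1^{-2}=-(S_2^2-S_1^2)/r^2$. The product $u=F_j(\bxi_1)F_j(\bxi_2)$ is a function of $(t,z)$, and it is annihilated by $\mathcal L_{\bxi_2}-\mathcal L_{\bxi_1}$. Hence
\begin{equation}\label{eq:wave}
Pu:=u_{tt}-\Delta_zu+\mathfrak b\,u_{\vartheta\vartheta}-\mathfrak c\,u=0,\qquad
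\mathfrak b=\frac{b(x_2)-b(x_1)}{S_2^2-S_1^2},\quad\mathfrak c=\frac{c(x_2)-c(x_1)}{S_2^2-S_1^2},
\end{equation}
where $\Delta_z$ is the Euclidean Laplacian.

There is no singularity at $z=0$. Indeed, $x_1$ is a smooth odd function of $r$ and $x_2$ a smooth even one. For $k\ge0$ we have $u=z^kH(x_1)H(x_2)$ with $H$ smooth and even, and the case $k<0$ follows by conjugation.

\smallskip
\emph{Step 2: the Cauchy data.} The image of $\Psi$ is
\[
\Omega=\{(t,z):|z|<S(R)^2,\ |z|<t\le T(z)\},
\]
where the graph $\Sigma$ of the smooth radial function $T$ is the image of $\{x_2=R\}$. It is spacelike, because $|\nabla T|=S_1S'(R)/(S_1'S(R))<1$. Along future-directed causal curves of $P$ we have $|dr|\le dt$, so $t-r$ does not decrease. Since each set $\Omega\cap\{t-r\ge\delta\}$, $\delta>0$, is compact, the future of a point of $\Omega$ can leave $\Omega$ only through $\Sigma$.

The function $u$ vanishes on $\Sigma$. In the open cone $\{t>|z|\}$ it follows that
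\[
P(u\mathbf 1_\Omega)=-u_t\,(1-|\nabla T|^2)\,\delta(t-T(z)).
\]
Parametrize $\Sigma$ by $\bxi\mapsto\Psi(\bxi,\bm o)$. On $\Sigma$ we have $\partial_{x_2}u=S'(x)S(R)(1-|\nabla T|^2)u_t$, and the area element of the $z$-plane is $S(R)^2S(x)S'(x)\,dx\,d\theta$. So $P(u\mathbf 1_\Omega)$ is the image on $\Sigma$ of the measure
\begin{equation}\label{eq:source}
-S(R)\,\partial_{x_2}u\;S(x)\,dx\,d\theta=\sqrt{A(R)S(R)}\;F_j(\bxi)\,S(x)\,dx\,d\theta .
\end{equation}

\smallskip
\emph{Step 3: positivity.} In case (a), $b$ and $c$ are smooth functions of $x^2$. Thus $\mathfrak b$ and $\mathfrak c$ are smooth symmetric functions of $x_1^2$ and $x_2^2$, which equal $t\mp\sqrt{t^2-|z|^2}$. By Whitney's theorem on even functions \cite{whitney}, they extend smoothly to a full neighbourhood of the origin of $\R\times\mathbb C$. The vector field $\partial_\vartheta$ vanishes at $z=0$, so $P$ has Lorentzian principal symbol near the origin. Note that $P$ does not depend on $R$.

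By Proposition \ref{prop:A2}, $P$ has a nonnegative fundamental solution $E$ on a neighbourhood of the origin. For small $R$ this neighbourhood contains $\overline\Omega\subset\{|z|\le t\le R^2\}$. For $x_1<x_2<R$ we obtain
\begin{equation}\label{eq:rep}
F_j(\bxi_1)F_j(\bxi_2)=\sqrt{A(R)S(R)}\int_DE\bigl(\Psi(\bxi_1,\bxi_2),\Psi(\bxi,\bm o)\bigr)\,F_j(\bxi)\,S(x)\,dx\,d\theta .
\end{equation}
Here $E$ may be paired with the layer \eqref{eq:source} because the light cone of a point outside $\Sigma$ meets the spacelike surface $\Sigma$ transversally.

In case (b) with $V=0$, $P$ is the ordinary wave operator, and \eqref{eq:rep} holds with
\[
E=E_0\bigl((t,z),(t',z')\bigr)=\frac{\mathbf 1_{\{t'-t>|z'-z|\}}}{2\pi\sqrt{(t'-t)^2-|z'-z|^2}} .
\]
For nondecreasing $V$ we have $\mathfrak c\ge0$ and $u=u_0+E_0(\mathfrak c\,u\mathbf 1_\Omega)$, where $u_0$ is the right-hand side of \eqref{eq:rep} with $E=E_0$. The coefficient $\mathfrak c$ is bounded on $\Omega\cap\{t-r\ge\delta\}$, and $\int E_0\,dz'=t'-t$. Hence this Volterra equation is solved by its Neumann series, whose kernels are positive.

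In both cases, then, $F_j(\bxi_1)F_j(\bxi_2)=\int F_j\,d\gamma$ with a positive measure $\gamma$ independent of $j$. The measure $\nu=F_0\gamma/(F_0(\bxi_1)F_0(\bxi_2))$ satisfies \eqref{eq:pf}, and $j=0$ shows that it has mass one. The pairs with $x_1\ne x_2$ and $x_1,x_2<R$ are dense in $D\times D$. Weak compactness gives \eqref{eq:pf} for the remaining pairs.

\smallskip
\emph{Step 4: the obstruction.} Suppose $A(R)<\max A$. Let $e^{ik\theta}v(x)$ be the lowest eigenfunction of frequency $k$, so that $v\ge0$, and let $\lambda$ be its eigenvalue. The Rayleigh quotient gives $\lambda\le k^2\bigl((\max A)^{-2}+o(1)\bigr)$ as $k\to\infty$. So there are $\delta,\alpha>0$ such that, for large $k$,
\[
(Av')'=A\,(k^2A^{-2}+V-\lambda)\,v\ge\alpha k^2v\qquad\text{on }[R-\delta,R].
\]
Since $v(R)=0$ and $v'(R)=-1$, this first gives $v(x)\ge(R-x)A(R)/\max A$ on that interval. Inserting this bound and integrating twice, we get $v(R-\delta)\to\infty$. But \eqref{eq:pf} implies $\|\omega_j\|_\infty\le1$, that is, $v\le f_0$. This is a contradiction.
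\end{proof}

Let $T_tg=e^{\lambda_0t}f_0^{-1}e^{t(\Delta-V)}(f_0g)$. For $V=0$ this is the semigroup of Brownian motion conditioned never to reach the boundary of $D$.

\begin{corollary}
In cases (a) and (b) the measures $\nu_{\bxi_1,\bxi_2}$ are unique and weakly continuous in $(\bxi_1,\bxi_2)$. They make the finite complex measures on $D$ a commutative Banach algebra with identity $\delta_{\bm o}$. There are probability measures $\mu_t$ such that
\[
\mu_s\star\mu_t=\mu_{s+t},\qquad(T_tg)(\bxi)=\int_Dg\,d(\mu_t\star\delta_{\bxi})\qquad(g\in\mathrm C(D),\ s,t\ge0).
\]
\end{corollary}

\begin{proof}
The span of the $f_j$ is dense in $L^3(D)$. By elliptic regularity it is dense in $W^{2,3}\cap W^{1,3}_0$, which embeds in $\mathrm C^1(D)$. For smooth $g$, the function $gf_0$ belongs to this space. Also $\|f/f_0\|_\infty\le C\|f\|_{\mathrm C^1}$ whenever $f$ vanishes on the boundary. Hence the $\omega_j$ span a dense subspace of $\mathrm C(D)$. Uniqueness, continuity and the algebra identities now follow by testing against the $\omega_j$.

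The operator $T_t$ is positive and $T_t\omega_j=e^{-t(\lambda_j-\lambda_0)}\omega_j$, so it is a Markov operator on $\mathrm C(D)$. Define $\mu_t$ by $\int g\,d\mu_t=(T_tg)(\bm o)$. Then $\int\omega_j\,d\mu_t=e^{-t(\lambda_j-\lambda_0)}$, and both formulas follow.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Theorem \ref{thm:main} gives a single convolution for $A(x)=(1+x)^2$ and for the Jacobi-type metrics considered in \cite[Section 5]{sgy}. For the cones $A(x)=x^\beta$ with $0<\beta<1$, also considered there, we have $L=\infty$. In that case no rescaling of the frequencies removes the dependence on $k$.
\end{example}

\begin{example}
With $h=1/A$, Theorem \ref{thm:fixed} covers $A(x)=x^\beta$ for every $\beta\ge0$. With $h=x^{-n}$, $n>0$, condition \eqref{eq:H} becomes
\[
n\le\frac{xA'(x)}{A(x)}\le\min\{n+1,3n\}.
\]
The case $n=1$ includes every smooth surface of revolution whose curvature $-A''/A$ lies between $-2/x^2$ and $0$. Indeed, $xA'-A$ is then nondecreasing, $x^2A'-2xA$ is nonincreasing, and both vanish at $0$.

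It also includes $\phi(x)=(1+\sin^2x^4)/x$, which violates Zeuner's condition \cite{zeuner,sgy1}. That condition asks for a $\mathrm C^1$ function $\eta\ge0$ such that $\phi-\eta$ decreases to $0$ and $\psi=\frac12\eta'-\frac14\eta^2+\frac12\phi\eta$ is nonincreasing. It implies $\phi'\le\eta'\le2\psi(1)$ on $[1,\infty)$, whereas here $\phi'$ is unbounded above.
\end{example}

\begin{example}
On the Euclidean unit disc the normalized Dirichlet eigenfunctions are
\[
f(xe^{i\theta})=\frac{J_{|k|}(\tau x)}{\tau J_{|k|+1}(\tau)}\,e^{ik\theta},\qquad J_{|k|}(\tau)=0,\quad\tau>0 .
\]
For $|z_1|<|z_2|<1$, formula \eqref{eq:rep} says that all of them satisfy
\[
f(z_1)f(z_2)=\frac1\pi\int\frac{f(z)\,d^2z}{\sqrt{(1+|z|^2-|z_1|^2-|z_2|^2)^2-4|z-z_1z_2|^2}} .
\]
The integral extends over the points of the disc at which $1+|z|^2-|z_1|^2-|z_2|^2>2|z-z_1z_2|$. In the same way, \eqref{eq:rep} gives elementary kernels for hyperbolic discs and spherical caps. The extreme case of the hemisphere with $V=0$ is known: there the $\omega_j$ are the disc polynomials of index $\frac12$ in the variable $e^{i\theta}\sin x$, whose convolution is studied in \cite{at}.
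\end{example}

\appendix
\section{Appendix: eigenfunction expansions and fundamental solutions}

\begin{proposition}\label{prop:A1}
Let $B\in\mathrm C^1(a,\infty)$ be positive and nondecreasing, with $1/B$ integrable near $a$. Let $\widetilde v_\lambda$ solve $-(B\widetilde v')'=\lambda B\widetilde v$, $\widetilde v(a)=1$, $(B\widetilde v')(a)=0$. There is a positive measure $\bm\rho$ on $\R_0^+$ such that every $f\in\mathrm C^2_{\mathrm c}[a,\infty)$ which is constant near $a$ satisfies
\[
f=\int\widehat f(\lambda)\,\widetilde v_\lambda\,\bm\rho(d\lambda),\qquad\widehat f(\lambda)=\int_a^\infty f\,\widetilde v_\lambda\,B\,dx,
\]
uniformly on compact subsets of $[a,\infty)$. In particular, a compactly supported measure on $[a,\infty)$ is determined by the integrals of the $\widetilde v_\lambda$, $\lambda>0$.
\end{proposition}

\begin{proof}
This is the Weyl--Titchmarsh expansion; see \cite[Proposition A.2]{sgy}. It converges in the norm of the form domain, which controls the supremum on compact sets because $1/B$ is integrable near $a$. The value $\lambda=0$ is recovered by continuity.
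\end{proof}

\begin{proposition}\label{prop:A2}
Let $P$ be a second-order operator with smooth real coefficients near a point of $\R^3$, whose principal part has signature $(+,-,-)$. On a sufficiently small neighbourhood $\mathcal O$ of that point there is a kernel
\[
E(p,q)=\bigl(\alpha(p,q)\,\Gamma(p,q)^{-1/2}+\alpha_1(p,q)\bigr)\mathbf 1_{\{q\text{ in the future of }p\}}
\]
such that $\varphi(p)=\int E(p,q)\,P\varphi(q)\,dq$ for all $\varphi\in\mathrm C^\infty_{\mathrm c}(\mathcal O)$. Here $\Gamma$ is the squared Lorentzian distance, $\alpha$ is smooth and positive, and $\alpha_1$ is continuous. After shrinking $\mathcal O$, we have $E\ge0$.
\end{proposition}

\begin{proof}
This is Hadamard's construction; see \cite[Sections 2.4--2.5]{bgp}. The last assertion holds because $\Gamma$ vanishes on the diagonal.
\end{proof}

\end{document}
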